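\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\renewcommand{\S}{\mathsf{S}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\up}{\mathsf{u}}
\newcommand{\rs}{\mathsf{r}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\ot}{\otimes}
\newcommand{\half}{\frac12}

\title{Partition algebras over a commutative ring\\
and the syzygies of the tensor invariants\\ of the symmetric group $\S_n$}
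\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\M_n$ be the permutation module of rank $n$ for $\S_n$, and let $\K$ be the kernel of the surjection from the partition algebra $\P_k(n)$ onto $\End_{\S_n}(\M_n^{\ot k})$, where $2k>n$. Benkart and Halverson showed that $\K$ is generated by an idempotent in characteristic $0$. We prove that $\K$ is a principal ideal over every commutative ring, and that it is generated by an idempotent exactly when $k>n$ or $(n+1-k)!$ is a unit. In characteristic $p$ we determine exactly when $\K$ is nilpotent. We then find the relations among the relations, by presenting $\K$ as a bimodule for all $k$ and $n$. Finally, we obtain all higher syzygies of the tensor invariants of $\S_n$ from an explicit finite resolution by hook cell modules. None of these presentations or resolutions requires a hypothesis on the ground ring.
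\end{abstract}

\section{Introduction}

\emph{Throughout, $R$ is a nonzero commutative ring with identity, which acts centrally on all bimodules.}
The partition algebra $\P_k(\xi)$, $\xi\in R$, of Martin \cite{M} and Jones \cite{J} has a diagram basis $\{d_\pi\}$ and an orbit basis $\{x_\pi\}$. Both are indexed by the set partitions $\pi$ of two rows of $k$ vertices, and we write $|\pi|$ for the number of blocks. Adding vertical edges on the right of each $d_\pi$ embeds $\P_\ell(\xi)$ in $\P_k(\xi)$ for $\ell\le k$, and we use this embedding without comment.

For $k,n\ge1$, the algebra $\P_k(n)$ acts on the $k$th tensor power of the permutation module $\M_n=R^n$ of $\S_n$. The resulting homomorphism
\[
\Phi_{k,n}:\P_k(n)\longrightarrow \End_{\S_n}(\M_n^{\ot k})
\]
is surjective, which is the First Fundamental Theorem of Invariant Theory for $\S_n$. Its kernel is nonzero exactly when $2k>n$. In that case we put
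\[
\P=\P_k(n),\qquad \K=\ker\Phi_{k,n},\qquad s=\max(n+1-k,\,0).
\]
Let $\e_{k,n}$ be the orbit basis element whose first $s$ columns consist of isolated vertices and whose other $k-s$ columns are vertical edges. Over a field of characteristic $0$, Benkart and Halverson \cite[Thms.~5.6, 5.8, 5.17]{BH} showed that $\e_{k,n}$ is a nonzero multiple of an idempotent, that $\K=\langle\e_{k,n}\rangle$, and that $\K=\langle \e_{n,n}\rangle$ for $k\ge n$. This is their Second Fundamental Theorem for $\S_n$.

In this paper, we
\begin{itemize}
\item[(i)] prove the Second Fundamental Theorem over every commutative ring, and find the exact condition under which each assertion of Benkart and Halverson survives (\emph{Theorem \ref{T:second}});
\item[(ii)] determine all relations satisfied by the generator of $\K$ (\emph{Theorem \ref{T:third}});
\item[(iii)] construct the entire chain of higher syzygies of the tensor invariants (\emph{Theorem \ref{T:higher}}).
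\end{itemize}

For the orthogonal groups, Lehrer and Zhang \cite{LZ} found a single generator for the corresponding kernel in the Brauer algebra, and Hu and Xiao \cite{HX} studied that kernel in odd characteristic. For the symmetric groups, the integral results of Bowman, Doty, and Martin \cite{BDM1,BDM2} concern the other side of Schur--Weyl duality, namely the kernel and image of $R\S_n\to\End(\M_n^{\ot k})$. Tensor ideals of the partition category are treated in \cite{CO,Co}, and over any field they are generated by identity morphisms, by a theorem of Entova-Aizenbud and Heidersdorf \cite{EH}. Generating a tensor ideal allows arbitrarily many strands, however, whereas here $k$ is fixed. Parts (b) and (c) below show how much this matters.

\begin{thm}[Second Fundamental Theorem over $R$]\label{T:second}
Assume $2k>n$.
\begin{itemize}
\item[{\rm(a)}] If $k\le n$, then $\K=\langle\e_{k,n}\rangle$. If $k>n$, then $\K=\langle\e_{n,n}\rangle=\langle\e_{n+1,n}\rangle$.
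\item[{\rm(b)}] The annihilator of $\K/\K^2$ in $R$ is $s!\,R$. The ideal $\K$ is generated by an idempotent if and only if $s!$ is a unit of $R$.
\item[{\rm(c)}] If $R$ is a field of characteristic $p>0$, then $\K$ is nilpotent if and only if
\[
k<\sum_{j=1}^{s}\left\lceil \frac{j}{p-1}\right\rceil .
\]
\item[{\rm(d)}] If $k>n$, then as $R$-modules
\[
\K/\langle\e_{k,n}\rangle\ \cong\bigoplus_{\pi:\ n<|\pi|<k} R\Big/\frac{(k-n-1)!}{(|\pi|-n-1)!}\,R .
\]
In particular, $\e_{k,n}$ generates $\K$ if and only if $(k-n-1)!$ is a unit of $R$.
\end{itemize}
\end{thm}

By (c), in characteristic $p$ the kernel contains no nonzero idempotent at all when $n/2<k\le n-\sqrt{2(p-1)n}$. The algebras $\P_{k-\half}(n)$ are treated in Section \ref{S:half}.

The next theorem describes the relations among the relations. Let $\f_m\in\P_m(\xi)$ be the orbit basis element consisting of $m$ vertical edges. It is an idempotent, and $\f_m=\e_{m,n}$ for $m>n$. Let $\pp_i$ be the diagram basis element obtained from the identity by erasing the edge in column $i$, with no scalar factor. Permutations are identified with their diagram basis elements.

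\begin{thm}[Third Fundamental Theorem]\label{T:third}
\leavevmode
\begin{itemize}
\item[{\rm(a)}] Assume $k\le n<2k$. The $\P$-bimodule $\K$ is presented by the generator $z=\e_{k,n}$ and the following relations, of which the last two are omitted if $s=k$:
\begin{itemize}
\item[{\rm(R1)}] $\f_kz=z=z\f_k$;
\item[{\rm(R2)}] $\sigma z=z=z\sigma$ and $\tau z=z\tau$, for permutations $\sigma$ of $\{1,\dots,s\}$ and $\tau$ of $\{s+1,\dots,k\}$;
\item[{\rm(R3)}] $\pp_1z=0=z\pp_1$;
\item[{\rm(R4)}] $\pp_{s+1}z\,(s,s+1)=\pp_{s+1}z$ and $(s,s+1)\,z\pp_{s+1}=z\pp_{s+1}$;
\item[{\rm(R5)}] $z$ commutes with $\f_k\pp_{s+1}\f_k+\sum_{i=1}^s(i,s+1)$.
\end{itemize}
\item[{\rm(b)}] Assume $k>n$, and let $\f=\e_{n+1,n}$. There is an exact sequence of $\P$-bimodules
\[
0\to\End(\M_n^{\ot k})_{\S_n}\to\P\f\ot_{\f\P\f}\f\P\to\P\to\End_{\S_n}(\M_n^{\ot k})\to0,
\]
whose first term is the module of coinvariants. The bimodule $\K$ is presented by the generator $z=\f$ and the relations
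\[
\f z=z=z\f,\qquad az=za\quad(a\in\f\P\f),\qquad \pp_{n+1}z\pp_{n+1}=0.
\]
\end{itemize}
\end{thm}

For the higher syzygies we regard the invariants $(\M_n^{\ot\ell})^{\S_n}$ as a module for $\P_\ell(n)$. Let $\Delta_\ell(\lambda)$ be the cell module of $\P_\ell(n)$ attached to a partition $\lambda$ of size at most $\ell$ (see Section \ref{S:cell}).

\begin{thm}[Higher syzygies]\label{T:higher}
For every $\ell>n$ there is an exact sequence of $\P_\ell(n)$-modules
\[
0\to\Delta_\ell(n+1,1^{\ell-n-1})\to\cdots\to\Delta_\ell(n+1,1)\to\Delta_\ell(n+1)\to\Delta_\ell(\emptyset)\to(\M_n^{\ot\ell})^{\S_n}\to0.
\]
The maps between the hook modules are the contractions \eqref{eq:delta}. For $\ell=2k$ this is a sequence of $\P_k(n)$-bimodules whose last map is $\Phi_{k,n}$.
\end{thm}

Over a field of characteristic $0$, such a sequence follows from Martin's description of the blocks of $\P_\ell(n)$ \cite{M}; see also \cite{BDO}. Our proof uses no block theory.

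\section{The Orbit Basis and Rook Diagrams}

This section recalls known constructions in the form we need. We write $[m]=\{1,\dots,m\}$ and $(\xi)_m=\xi(\xi-1)\cdots(\xi-m+1)$. The result of adding a point $t$ to a set $T$ is $T+t$, and the result of removing it is $T-t$.

\subsection{The orbit basis}

Let $\P_{k,\ell}(\xi)$ be the free $R$-module on the partition diagrams $d_\pi$ with $k$ top vertices and $\ell$ bottom vertices. Diagrams are multiplied by concatenation, with a factor $\xi$ for each component removed from the middle row. The orbit basis is defined by $d_\pi=\sum_\varrho x_\varrho$, summed over the coarsenings $\varrho$ of $\pi$.

For $\xi=n$, the element $x_\pi$ acts as the sum of the matrix units in $\Hom(\M_n^{\ot\ell},\M_n^{\ot k})$ whose $k+\ell$ indices have equality pattern exactly $\pi$. This is the sum over one $\S_n$-orbit if $|\pi|\le n$, and is zero otherwise. Orbit sums form a basis of the invariants of a permutation module over any ring. Thus, as in \cite{J},
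\begin{equation}\label{eq:kernel}
\K=\mathsf{span}_R\{x_\pi\mid |\pi|>n\}.
\end{equation}
In particular, $\K$ is obtained by base change from the kernel over $\ZZ$.

All structure constants lie in $\ZZ[\xi]$, and the action on tensor powers of $\M_N$ is faithful for large $N$. An identity with coefficients in $\ZZ[\xi]$ can therefore be checked on these modules, with $R=\ZZ$ and $\xi=N$ large.

\subsection{The category of rook diagrams}

A \emph{rook diagram} with top row $T$ and bottom row $S$ is a set partition in which every block meets each row at most once. If $U$ is its set of blocks, then $S$ and $T$ inject into $U$. We regard them as subsets, so that $U=S\cup T$ and $S\cap T$ is the set of edges. Write $x_U(T,S)$ for the corresponding orbit basis element, and $\C(T,S)$ for the span of these elements.

View a basis tensor of $\M_N^{\ot S}$ as a map $g:S\to[N]$. Then $x_U(T,S)$ sends $g$ to $\sum_h h|_T$, where $h$ runs over the injections $U\to[N]$ extending $g$. The modules $\C(T,S)$ are the morphisms from $S$ to $T$ in a category $\C=\C_\xi$, which goes back to Deligne \cite{D}. Its identity morphisms are $1_S=x_S(S,S)$, and turning diagrams upside down is an anti-involution. The multiplication rule \cite[Thm.~4.8]{BH}, which is an identity over $\ZZ[\xi]$, reads
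\begin{equation}\label{eq:mult}
x_{U'}(T,C)\,x_U(C,S)=\sum_\varrho(\xi-|\varrho|)_r\,x_\varrho .
\end{equation}
Here $r$ counts the points of $C$ that are isolated in both factors. The diagrams $\varrho$ are obtained from the concatenation by joining, in pairs, any number of isolated top vertices of the first factor to isolated bottom vertices of the second.

An injection $S\subseteq U$ gives an \emph{extension} $\up_S^U=x_U(U,S)$ and a \emph{restriction} $\rs_S^U=x_U(S,U)$. Bijections are both extensions and restrictions. We call these maps \emph{one-point} if $|U|=|S|+1$.

\begin{lemma}\label{L:rules}
The following identities hold in $\C_\xi$.
\begin{itemize}
\item[{\rm(a)}] $\up_U^W\up_S^U=\up_S^W$ and $\rs_S^U\rs_U^W=\rs_S^W$ for $S\subseteq U\subseteq W$.
\item[{\rm(b)}] If $S,T\subseteq W$ and $U=S\cup T$, then $\rs_T^W\up_S^W=(\xi-|U|)_{|W|-|U|}\,x_U(T,S)$.
\item[{\rm(c)}] Given injections of $C$ into $S$ and $T$, the product $\up_C^T\rs_C^S$ is the sum of all $x_U(T,S)$ that contain the edges specified by $C$.
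\item[{\rm(d)}] If $U=S\cup T$ and $t\in T\setminus S$, then $\up_{T-t}^T\,x_{U-t}(T-t,S)$ is the sum of $x_U(T,S)$ and the diagrams obtained from it by joining $t$ to an isolated bottom vertex.
\end{itemize}
\end{lemma}

\begin{proof}
Apply both sides to an injection into $[N]$. Part (a) is clear. In (b), every injection defined on $U$ has $(N-|U|)_{|W|-|U|}$ injective extensions to $W$. In (c), an injection $g$ on $S$ goes to the sum of all injections on $T$ that agree with $g$ on $C$, and we sort these by their further coincidences with $g$. In (d), the new value at $t$ either differs from all the values on $U-t$ or equals the value at a point of $S\setminus T$.
\end{proof}

Parts (a) and (b) give
\begin{equation}\label{eq:enlarge}
x_U(T,S)=\rs_T^{T'}\,x_U(T',S')\,\up_S^{S'}\qquad(T\subseteq T'\subseteq U,\quad S\subseteq S'\subseteq U).
\end{equation}
By (c) and unitriangularity, the products $\up_C^T\rs_C^S$, one for each rook diagram, form a second basis of $\C(T,S)$. (Compare the triangular structure on the partition category in \cite{SS}.) Hence the full subcategory of sets of size at most $k$ is generated by the bijections and one-point maps that it contains.

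Let $\C^{<m}$ be the span of the elements $\up_C^T\rs_C^S$ with $|C|<m$. Every morphism with source $C$ is a combination of products $\up_{C'}^{T}\rs_{C'}^C$ with $C'\subseteq C$, and dually. So $\C^{<m}$ is the ideal generated by the identities of the sets of size less than $m$. The quotient $\C(T,[m])/\C^{<m}$ is free on the injections $[m]\to T$. In particular, there is an algebra surjection
\[
\theta_m:\C([m],[m])\to R\S_m
\]
with kernel $\C^{<m}([m],[m])$. Put $y_j=\sum_{\sigma\in\S_j}\sigma$. If $x_U$ has $j=|U|-m$ isolated vertices in each row, then inclusion--exclusion in (c) gives
\begin{equation}\label{eq:theta}
\theta_m(x_U)=(-1)^j\sum_{\sigma\text{ contains the edges of }x_U}\sigma\ \in\ (-1)^j\,\S_m\,y_j\,\S_m .
\end{equation}

\subsection{$\P_k(\xi)$ as an algebra of matrices}

Let $\Pi(k)$ be the set of set partitions of $[k]$, each regarded as the set of its blocks. A set partition $\pi$ induces $\alpha$ on its top row and $\beta$ on its bottom row, and we identify $x_\pi$ with the rook diagram $x_\pi(\alpha,\beta)$. Thus
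\begin{equation}\label{eq:matrix}
\P_{k,\ell}(\xi)=\bigoplus_{\alpha\in\Pi(k),\ \beta\in\Pi(\ell)}\C_\xi(\alpha,\beta).
\end{equation}
Multiplication becomes matrix multiplication, because the basis tensors with equality pattern $\beta$ are the injections $\beta\to[N]$.

The sizes of the sets $\alpha\in\Pi(k)$ are $1,\dots,k$. Ideals and bimodules of $\P_k(\xi)$ are therefore equivalent to ideals and bimodules of the full subcategory of $\C_\xi$ on the sets of these sizes. By \eqref{eq:kernel}, $\K$ corresponds to the ideal $\I$ of $\C_n$ spanned by the $x_U(T,S)$ with $|U|>n$. Only one $\alpha$ has size $k$. We identify it with $[k]$, so that $1_{[k]}=\f_k$. Reduction modulo $\C^{<k}$ extends $\theta_k$ to a surjection $\theta:\P_k(\xi)\to R\S_k$.

\section{The Kernel of the Representation $\Phi_{k,n}$}

\subsection{The kernel is principal over every ring}

\begin{prop}\label{P:small}
If $k\le n<2k$, then $\K=\langle\e_{k,n}\rangle$.
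\end{prop}

\begin{proof}
The diagram $\e_{k,n}$ has $k+s=n+1$ blocks, so it lies in $\K$. We show by induction on $|U|$ that $\langle\e_{k,n}\rangle$ contains every $x_U(T,S)$ with $|S|,|T|\le k$ and $|U|>n$.

If $|U|=n+1$, choose $S'$ and $T'$ of size $k$ in \eqref{eq:enlarge}. Then $x_U(T',S')$ has $s$ isolated vertices in each row, so it equals $\e_{k,n}$ up to bijections. If $|U|>n+1$, then $T\setminus S$ has at least two points. Let $t$ be one of them. In Lemma \ref{L:rules}\,(d), all the diagrams other than $x_U(T,S)$ on the right, and the diagram $x_{U-t}(T-t,S)$ on the left, have $|U|-1$ blocks. The induction hypothesis applies to them.
\end{proof}

\begin{prop}\label{P:fm}
For $1\le m\le k$, the ideal $\langle\f_m\rangle$ of $\P_k(\xi)$ is spanned by the elements
\[
x_\pi\quad(|\pi|\ge m)\qquad\text{and}\qquad(\xi-|\pi|)_{m-|\pi|}\,x_\pi\quad(|\pi|<m).
\]
\end{prop}

\begin{proof}
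In $\P_k(\xi)$, the element $\f_m$ is the sum of the $1_\alpha$ for which $1,\dots,m$ lie in distinct blocks of $\alpha$. The sizes of these $\alpha$ are $m,\dots,k$. So $\langle\f_m\rangle$ is spanned by the products
\[
x_{U'}(T,C)\,x_U(C,S)=\rs_T^{U'}\big(\up_C^{U'}\rs_C^U\big)\up_S^U,\qquad m\le|C|\le k.
\]
By Lemma \ref{L:rules}\,(c) and (a), such a product is a sum of terms $\rs_T^W\up_S^W$ with $|W|\ge m$. By Lemma \ref{L:rules}\,(b), each term is a multiple of a listed element.

Conversely, consider $x_U(T,S)$. If $|U|\ge m$, then by \eqref{eq:enlarge} it factors through a set $S'$ of size $\max(m,|S|)$. If $|U|<m$, embed $U$ in a set $W$ of size $m$. The listed multiple of $x_U(T,S)$ is then $\rs_T^W\up_S^W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:second}\,{\rm(a)} and {\rm(d)}]
By Proposition \ref{P:small} we may assume $k>n$. Since $(n-j)_{n+1-j}=0$ for $j\le n$, Proposition \ref{P:fm} gives $\langle\f_{n+1}\rangle=\K$.

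To pass to $\e_{n,n}$ we use a calculation from the proof of \cite[Thm.~5.17]{BH}, with just one added strand. In $\P_{n+1}(n)$, the product $g=\f_{n+1}\e_{n,n}\f_{n+1}$ is the rook orbit diagram whose first column is isolated and whose other columns are vertical edges. Indeed, the outer factors force the last index to differ from all the others. By \eqref{eq:mult},
\begin{equation}\label{eq:g}
g^2=-2g-\f_{n+1}.
\end{equation}
Thus $\f_{n+1}\in\langle\e_{n,n}\rangle$. Also $\e_{n,n}\in\K$, since it acts as $0\ot\mathrm{id}$. This proves (a).

For (d), take $m=k$ in Proposition \ref{P:fm}, and note that for $n<j<k$,
\[
(n-j)_{k-j}=(-1)^{k-j}\frac{(k-n-1)!}{(j-n-1)!}.\qedhere
\]
\end{proof}

\begin{example}
In characteristic $2$ we have $\P_4(1)=\P_4(3)$ and $\e_{4,1}=\e_{4,3}$. This element generates $\ker\Phi_{4,3}$, which is strictly smaller than $\ker\Phi_{4,1}$.
\end{example}

\subsection{When the kernel is generated by an idempotent}

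\begin{proof}[Proof of Theorem \ref{T:second}\,{\rm(b)}]
If $k>n$, then $s!=1$ and $\K$ is generated by the idempotent $\f_{n+1}$. Assume $k\le n$, and put $\e=\e_{k,n}$. In the expansion \eqref{eq:mult} of $\e^2$, a diagram with $j$ added edges has coefficient $(j-1)_s$, which vanishes for $1\le j\le s$. Thus $\e^2=(-1)^ss!\,\e$, as in \cite[Thm.~5.8]{BH}. It follows that $s!\,\K\subseteq\K^2$, and that $\K$ has an idempotent generator if $s!$ is a unit.

For the converse, first let $R=\ZZ$. Let $\chi:\P\to\ZZ$ be $\theta$ followed by the trivial character. By \eqref{eq:theta}, $\chi(\e)=(-1)^ss!$. Since $\K=\langle\e\rangle$, the map $\psi=\chi/\chi(\e)$ takes integer values on $\K$. It satisfies
\[
\psi(\e)=1,\qquad\psi(ab)=(-1)^ss!\,\psi(a)\psi(b)\quad(a,b\in\K).
\]
After base change to any $R$, the map $\psi$ induces a surjection $\K/\K^2\to R/s!R$. Hence the annihilator of $\K/\K^2$ is exactly $s!R$. An ideal generated by an idempotent equals its square, which completes the proof.
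\end{proof}

\subsection{When the kernel is nilpotent}

In this subsection $R$ is a field of characteristic $p>0$.

\begin{lemma}\label{L:nil}
For $1\le s\le k$, the ideal $\langle y_s\rangle$ of $R\S_k$ is nilpotent if and only if $k<\sum_{j=1}^s\lceil j/(p-1)\rceil$.
\end{lemma}

\begin{proof}
Twisting by the sign character, we may replace $y_s$ by the antisymmetrizer $y_s^-$. It generates a nilpotent ideal exactly when it annihilates every simple module.

We use the following facts from \cite[Chs.~4, 11]{Ja}. The simple modules are the quotients $D^\mu=S^\mu/(S^\mu\cap S^{\mu\perp})$ of the Specht modules $S^\mu\subseteq M^\mu$, for the $p$-regular partitions $\mu$ of $k$. Any polytabloid $e_t$ generates $S^\mu$. The column antisymmetrizer $\kappa_t$ satisfies $\kappa_tv=\langle v,e_t\rangle e_t$ for $v\in M^\mu$.

For $p$-regular $\mu$ it follows that $e_t\notin S^{\mu\perp}$, and hence that $\kappa_tD^\mu\ne0$. If $\mu$ has at least $s$ rows, then $\kappa_t\in\langle y_s^-\rangle$, so $y_s^-D^\mu\neq0$. If $\mu$ has fewer than $s$ rows, then two of $1,\dots,s$ share a row in each tabloid, so $y_s^-M^\mu=0$. Thus the ideal is nilpotent exactly when $k$ has no $p$-regular partition with at least $s$ parts.

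The $j$th smallest part of a $p$-regular partition is at least $\lceil j/(p-1)\rceil$. These bounds are attained simultaneously, and the largest part can be increased at will. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:second}\,{\rm(c)}]
If $k>n$, then $\K$ contains a nonzero idempotent and the inequality fails. Assume $k\le n$. By Lemma \ref{L:nil}, it suffices to show that $\K$ is nilpotent if and only if $\theta(\K)=\langle y_s\rangle$ is. One direction is clear.

Suppose that $\langle y_s\rangle$ is nilpotent. Then $k\ge s\ge2$, so $n\ge3$. If $\K$ is not nilpotent, there is a simple $\P$-module $L$ with $\K L=L$. Choose $\alpha$ with $1_\alpha L\neq0$ and $m=|\alpha|$ minimal. Since $L=\P1_\alpha L$, we have
\begin{equation}\label{eq:simple}
1_\alpha L=\I(\alpha,\alpha)\,1_\alpha L .
\end{equation}
In particular $\I(\alpha,\alpha)\ne0$, so $2m>n$ and $m\ge2$. Each basis element of $\C^{<m}(\alpha,\alpha)$ factors through a set of size $m-1\ge1$, and so annihilates $1_\alpha L$. Hence $\C(\alpha,\alpha)$ acts on $1_\alpha L$ through $\theta_m$.

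Every diagram in $\I(\alpha,\alpha)$ has at least $n+1-m\ge s$ isolated vertices in each row. By \eqref{eq:theta}, its image in $R\S_m\subseteq R\S_k$ lies in $\langle y_s\rangle$. So $\I(\alpha,\alpha)$ acts nilpotently on $1_\alpha L$, contradicting \eqref{eq:simple}.
\end{proof}

\begin{remark}
For $k\le n$, a nonzero product of two orbit basis elements of $\K$ has $r\ge2s-k$ in \eqref{eq:mult}, and its coefficients are divisible by $r!$. Thus $\K^2=0$ in characteristic $p$ whenever $3k\le2n+2-p$.
\end{remark}

\subsection{The algebras $\P_{k-\half}(n)$}\label{S:half}

The subalgebra $\P_{k-\half}(n)$ of $\P_k(n)$ is spanned by the $x_\pi$ in which the two vertices of column $k$ lie in the same block. It acts on the tensors whose last index is $n$. This action is a surjection onto $\End_{\S_{n-1}}(\M_n^{\ot k-1})$, and its kernel is spanned by those $x_\pi$ with $|\pi|>n$ (see \cite[Sec.~3]{BH}).

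\begin{prop}
Assume $2k-1>n$. Theorem \ref{T:second} holds for this kernel, with the same value of $s$ and the same generators. In {\rm(c)}, the left side of the inequality becomes $k-1$. In {\rm(d)}, the sum is over the $\pi$ that occur in $\P_{k-\half}(n)$.
\end{prop}

\begin{proof}
Delete from $\alpha$, $\beta$, and $\pi$ the block that meets column $k$. Acting on tensors with last index $N$ shows that this identifies $\P_{k-\half}(n)$ with an algebra of matrices over $\C_{n-1}$. The indexing sets have sizes $0,\dots,k-1$, and only one has size $k-1$. The kernel corresponds to the ideal $\I$ of $\C_{n-1}$, and $\e_{k,n}$ corresponds to $\e_{k-1,n-1}$. The element $\f_m$ becomes a sum of identities of sets of sizes $m-1,\dots,k-1$, with all these sizes occurring. The proofs above now apply with $(k,n)$ replaced by $(k-1,n-1)$, which leaves $s$ and $k-n$ unchanged. The passage to $\e_{n,n}$ is also valid, because \eqref{eq:g} and the definition of $g$ take place in $\P_{n+\half}(n)$.
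\end{proof}

\section{The Relations Among the Relations}

\subsection{A presentation of $\K$ when $k\le n$}

We prove Theorem \ref{T:third}\,(a). If $k=1$, then $n=1$, $\P=R\oplus R\pp_1$, and $\K=R(\pp_1-1)$, so the assertion is clear. Assume $k\ge2$.

Write $\up_i$ and $\rs_i$ for the one-point maps attached to $[k]-i\subset[k]$. The element $\pp_i\f_k$ forgets the $i$th entry of an injective tuple and replaces it by an arbitrary value. So $\pp_i\f_k=c_i\rs_i$, where $c_i$ is a column whose nonzero entries are $\up_i$ and $k-1$ bijections. In particular, $c_i$ has a left inverse and $\f_k\pp_i\f_k=\up_i\rs_i$. Given (R1), the relations (R3)--(R5) are therefore equivalent to
\begin{gather}
\rs_1z=0=z\up_1,\label{eq:R3}\\
\rs_{s+1}z\,(s,s+1)=\rs_{s+1}z,\qquad(s,s+1)\,z\up_{s+1}=z\up_{s+1},\label{eq:R4}\\
\up_{s+1}\rs_{s+1}z-zL=z\up_{s+1}\rs_{s+1}-Lz,\qquad\text{where } L=\textstyle\sum_{i=1}^s(i,s+1).\label{eq:R5}
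\end{gather}

The element $\e=\e_{k,n}$ clearly satisfies (R1) and (R2). It satisfies \eqref{eq:R3} because the coefficient in Lemma \ref{L:rules}\,(b) is $n-n=0$. It satisfies \eqref{eq:R4} because the bottom vertices $1,\dots,s+1$ of $\rs_{s+1}\e$ are isolated, and symmetrically. By Lemma \ref{L:rules}\,(d) and its reflection, both sides of \eqref{eq:R5} become $\e'+\e$, where $\e'$ is $\e$ with the edge in column $s+1$ erased.

Let $Z$ be the bimodule with this generator and these relations over the category of \emph{all} sets of size at most $k$. The generator and relations lie in components $Z(T,S)$ with $S$ and $T$ nonempty, so admitting the empty set does not change those components. It thus suffices to show that the map $\phi:Z\to\I$ with $\phi(z)=\e$ is bijective. For the rest of this subsection, all top and bottom rows have size at most $k$.

By induction on $w=|U|>n$, we construct elements $z_U(T,S)\in Z(T,S)$, one for each rook diagram, with $\phi(z_U(T,S))=x_U(T,S)$. Let $Z_w$ be the span of those with $|U|\le w$, and let $Z_n=0$. We shall also prove:
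\begin{itemize}
\item[($A_w$)] $Z_w$ is stable under restrictions on the left and extensions on the right;
\item[($B_w$)] $\up Z_{w-1}\subseteq Z_w$ and $Z_{w-1}\rs\subseteq Z_w$ for all one-point maps $\up$ and $\rs$.
\end{itemize}
The map $\phi$ is injective on $Z_w$, so an identity between elements of $Z_w$ may be checked in $\I$. Once the induction is complete, $\bigcup_wZ_w$ is a sub-bimodule containing $z$. It then equals $Z$, and $\phi$ is bijective.

\medskip\noindent\emph{Step 1: $w=n+1$.}
If $|S|=|T|=k$, write $x_U(T,S)=\sigma\e\tau$ with bijections $\sigma$ and $\tau$, and set $z_U(T,S)=\sigma z\tau$. This is well defined by (R2). In general, choose $S'$ and $T'$ of size $k$ as in \eqref{eq:enlarge}, and set
\[
z_U(T,S)=\rs_T^{T'}\,z_U(T',S')\,\up_S^{S'}.
\]
To see that this does not depend on $T'$, it is enough to compare $T'=T_0+v$ with $T''=T_0+v'$, where $T\subseteq T_0$ and $v\neq v'$. Both $v$ and $v'$ lie in $U\setminus T\subseteq S'$. In $x_U(T',S')$, the block $v$ is an edge and $v'$ is an isolated bottom vertex. Hence
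\[
\rs_{T_0}^{T''}z_U(T'',S')=\rs_{T_0}^{T'}z_U(T',S')\,(v,v')=\rs_{T_0}^{T'}z_U(T',S'),
\]
first by relabeling and then by \eqref{eq:R4}. Independence of $S'$ is symmetric.

By construction, $Z_{n+1}$ is stable under bijections. If $t\in T\cap S$, then $\rs_{T-t}^Tz_U(T,S)=z_U(T-t,S)$. If $t\in T\setminus S$, we may choose $S'\subseteq U-t$, since $|U-t|=n\ge k$. Then $t$ is isolated in $x_U(T',S')$, and \eqref{eq:R3} gives $\rs_{T-t}^Tz_U(T,S)=0$. With the reflected statements, this proves ($A_{n+1}$). Statement ($B_{n+1}$) is trivial.

\medskip\noindent\emph{Step 2: a congruence for $w\ge n+2$.}
Let $U=S\cup T$ have size $w$. Both $T\setminus S$ and $S\setminus T$ are nonempty. For $t\in T\setminus S$ and $v\in S\setminus T$, put
\[
a_t=\up_{T-t}^T\,z_{U-t}(T-t,S),\qquad b_v=z_{U-v}(T,S-v)\,\rs_{S-v}^S .
\]
We claim that
\begin{equation}\label{eq:cong}
a_t\equiv b_v\pmod{Z_{w-1}}.
\end{equation}

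Suppose first that $w\ge n+3$, and let $z'=z_{U-t-v}(T-t,S-v)$. By ($B_{w-1}$), the element $z'\rs_{S-v}^S$ lies in $Z_{w-1}$. By the reflection of Lemma \ref{L:rules}\,(d), it is congruent to $z_{U-t}(T-t,S)$ modulo $Z_{w-2}$. Applying ($B_{w-1}$) again gives $\up_{T-t}^Tz'\rs_{S-v}^S\equiv a_t$ modulo $Z_{w-1}$. Symmetrically, the same element is congruent to $b_v$.

Next suppose that $w=n+2$ and $|S|=|T|=k$. Relabel the rows so that $x_U(T,S)=\e'$, with $t$ and $v$ in column $s+1$. Then $a_t=\up_{s+1}\rs_{s+1}z$ and $b_v=z\up_{s+1}\rs_{s+1}$, so \eqref{eq:cong} follows from \eqref{eq:R5}.

Finally, let $w=n+2$ with $S$ and $T$ arbitrary. Choose sets of size $k$ with $T\subseteq T'\subseteq U-v$ and $S\subseteq S'\subseteq U-t$. The corresponding elements $a'_t$ and $b'_v$ are congruent by the previous case. By Lemma \ref{L:rules}\,(b) and (c), the difference
\[
\up_{T-t}^T\,\rs_{T-t}^{T'-t}-\rs_T^{T'}\,\up_{T'-t}^{T'}
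\]
is a sum of restrictions, one for each way of joining $t$ to a point of $T'\setminus T$. So ($A_{n+1}$) gives, modulo $Z_{n+1}$,
\[
\rs_T^{T'}a'_t\,\up_S^{S'}\equiv\up_{T-t}^T\Big(\rs_{T-t}^{T'-t}\,z_{U-t}(T'-t,S')\,\up_S^{S'}\Big)=a_t .
\]
Symmetrically, $\rs_T^{T'}b'_v\,\up_S^{S'}\equiv b_v$. One more use of ($A_{n+1}$) proves \eqref{eq:cong}.

\medskip\noindent\emph{Step 3: the inductive definition.}
By \eqref{eq:cong}, all the $a_t$ and $b_v$ lie in a single coset of $Z_{w-1}(T,S)$. By Lemma \ref{L:rules}\,(d), this coset contains a unique element with image $x_U(T,S)$. We take it to be $z_U(T,S)$.

A one-point extension on the left of a basis element with $w-1$ blocks is some $a_t$, and a one-point restriction on its right is some $b_v$. Together with ($B_{w-1}$), this gives ($B_w$). For any restriction $\rs$, statements ($A_{w-1}$) and ($B_w$) give
\[
\rs\,z_U(T,S)\in\rs\,b_v+Z_{w-1}\subseteq Z_{w-1}\rs_{S-v}^S+Z_{w-1}\subseteq Z_w .
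\]
Extensions on the right are treated in the same way, using $a_t$. This proves ($A_w$), and completes the proof of Theorem \ref{T:third}\,(a).\qed

\subsection{A presentation of $\K$ when $k>n$}

Let $k>n$ and $\f=\f_{n+1}$. It is useful to let the parameter vary, so put
\[
Z_\xi=\P_k(\xi)\f\ot_{\f\P_k(\xi)\f}\f\P_k(\xi).
\]

\begin{lemma}\label{L:tensor}
For all $R$ and $\xi$, the module $Z_\xi$ has a basis $\{z_\pi\}$, compatible with base change, such that multiplication sends $z_\pi$ to $x_\pi$ if $|\pi|>n$, and to $(\xi-|\pi|)_{n+1-|\pi|}\,x_\pi$ if $|\pi|\le n$.
\end{lemma}

\begin{proof}
Call a set \emph{large} if its size lies in $\{n+1,\dots,k\}$. The component $Z_\xi(T,S)$ is spanned by the tensors $a\ot b$ with $a\in\C(T,C)$, $b\in\C(C,S)$, and $C$ large. Morphisms between large sets may be moved across the tensor sign.

Given $S,T\subseteq W$ with $|W|>n$, choose large sets with $S\subseteq C\subseteq W$ and $T\subseteq D\subseteq W$. Moving $\rs_D^W\up_C^W$ across the tensor sign gives
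\[
(\rs_T^W\up_C^W)\ot\up_S^C=\rs_T^D\ot(\rs_D^W\up_S^W).
\]
This element therefore depends on neither $C$ nor $D$. Call it $[W]$.

The elements $[W]$ span. Indeed, let $b=x_U(C',S)$ with $C'$ large, and choose a large $C$ with $S\subseteq C\subseteq U$. Then $a\ot b=a\,x_U(C',C)\ot\up_S^C$. Expanding the left factor in the basis $x_W(T,C)$ gives a combination of elements $[W]$.

Suppose that $S\cup T\subseteq W'\subseteq W$ and $|W'|>n$. Choosing $C$ inside $W'$ shows that $[W]=(\xi-|W'|)_{|W|-|W'|}[W']$. Thus $Z_\xi(T,S)$ is spanned by one element for each rook diagram $U$, namely $z_U=[W]$ with $U\subseteq W$ and $|W|=\max(|U|,n+1)$. Lemma \ref{L:rules}\,(b) gives the stated images.

Over the polynomial ring $\ZZ[\xi]$ these images are linearly independent, so the $z_\pi$ form a basis. The formation of $Z_\xi$ commutes with base change, which gives the general case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:third}\,{\rm(b)}]
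By Lemma \ref{L:tensor}, the map $Z_n\to\P$ has image $\K$, and its kernel $Q$ has basis $\{z_\pi\mid|\pi|\le n\}$. Both $Q$ and the coinvariants commute with base change, so we may take $R=\ZZ$.

Let $J$ be the ideal generated by $\f$ in $\P_k(\xi)$ over $\ZZ[\xi]$. The lemma identifies $Z_n$ with $J/(\xi-n)J$. Under this identification, $Q$ consists of the classes of those elements of $J$ that have the form $(\xi-n)a$ with $a\in\P_k(\xi)$. Since $J$ specializes into $\K$, the rule
\[
\eta\big((\xi-n)a\big)=\Phi_{k,n}(a|_{\xi=n})
\]
defines a bimodule map $\eta:Q\to\End_{\S_n}(\M_n^{\ot k})$. It satisfies $\eta(z_\pi)=(n-|\pi|)!\,\Phi_{k,n}(x_\pi)$.

The coinvariants of $\End(\M_n^{\ot k})$ are free on the orbits of matrix units. A matrix unit with equality pattern $\pi$ has a stabilizer of order $(n-|\pi|)!$. So the norm map $\sum_{\sigma\in\S_n}\sigma$ sends its class to $(n-|\pi|)!\,\Phi_{k,n}(x_\pi)$. Over $\ZZ$, the norm map and $\eta$ are thus injective bimodule maps with the same image. Hence $Q\cong\End(\M_n^{\ot k})_{\S_n}$, which gives the exact sequence.

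The first two families of relations in the theorem present $Z_n$, with $z=\f\ot\f$. It remains to show that $q=\pp_{n+1}\f\ot\f\pp_{n+1}$ generates $Q$. Counting the values of the middle index in column $n+1$ gives
\[
\pp_{n+1}\f\pp_{n+1}=(\xi-n)\f_n\pp_{n+1}.
\]
Thus $q\in Q$ and $\eta(q)=\Phi_{k,n}(\f_n\pp_{n+1})$. Let $\alpha=\{1\,|\cdots|\,n-1\,|\,n,\dots,k\}$. Then $|\alpha|=n$ and $1_\alpha\f_n\pp_{n+1}1_\alpha=1_\alpha$. By Lemma \ref{L:rules}\,(b) with $|W|=n$, the ideal $\langle1_\alpha\rangle$ contains $(n-|\pi|)!\,x_\pi$ whenever $|\pi|\le n$. So $\eta(q)$ generates $\eta(Q)$, as required.
\end{proof}

\section{Connections with Cell Modules}

\subsection{The cell modules labeled by hooks}\label{S:cell}

For an $R\S_m$-module $H$, put
\[
\Delta_\ell(H)=\big(\P_{\ell,m}(n)/\P_{\ell,m}^{<m}\big)\ot_{R\S_m}H,
\]
where $\P_{\ell,m}^{<m}$ is spanned by the $d_\pi$ with fewer than $m$ blocks meeting both rows. When $H$ is the Specht module $S^\lambda$, this is the cell module $\Delta_\ell(\lambda)$.

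Similarly, define a $\C_n$-module by $\Delta(H)(U)=\big(\C(U,[m])/\C^{<m}\big)\ot_{R\S_m}H$. Then
\begin{equation}\label{eq:induced}
\Delta(H)(U)=\bigoplus_{A\subseteq U,\ |A|=m}H(A),
\end{equation}
where $H(A)$ is the copy of $H$ transported to $A$. Extensions act by inclusion of summands. Now $\P_{\ell,m}^{<m}=\sum_{j<m}\P_{\ell,j}(n)\P_{j,m}(n)$, which under \eqref{eq:matrix} consists of the matrices with entries in $\C^{<m}$. Hence
\begin{equation}\label{eq:cell}
\Delta_\ell(H)=\bigoplus_{\alpha\in\Pi(\ell)}\Delta(H)(\alpha).
\end{equation}

For a finite set $A$ and $a\in A$, let $\iota_a$ be contraction of the exterior algebra $\Lambda^\bullet R^A$ with the $a$th coordinate function. Put $\partial=\sum_{a\in A}\iota_a$. The Koszul complex $(\Lambda^\bullet R^A,\partial)$ is exact if $A\ne\emptyset$, since multiplication by a basis vector is a contracting homotopy. For $|A|=n+1+i$, let
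\[
H_i(A)=\ker\big(\partial:\Lambda^iR^A\to\Lambda^{i-1}R^A\big).
\]
This is the Specht module $S^{(n+1,1^i)}$. Indeed, it is spanned by the elements $\partial(a_0\wedge\dots\wedge a_i)$, and the antisymmetrizing embedding $\Lambda^iR^A\to M^{(n+1,1^i)}$ sends these to the polytabloids. We define
\begin{equation}\label{eq:delta}
\delta(\omega)=(\iota_a\omega)_{a\in A}\ \in\ \bigoplus_{a\in A}\Lambda^{i-1}R^{A-a}\qquad(\omega\in\Lambda^iR^A).
\end{equation}
Contractions anticommute and square to zero, so $\delta^2=0$ and $\delta\partial=-\partial\delta$. In particular, $\delta$ maps $\Delta(H_i)(U)$ to $\Delta(H_{i-1})(U)$.

\subsection{The resolution}

The complex in the next lemma is the multilinear part of the Buchsbaum--Eisenbud resolution of a power of the ideal of variables in a polynomial ring \cite{BE}. We include the short proof.

\begin{lemma}\label{L:exact}
If $|U|>n$, then the sequence
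\[
\cdots\xrightarrow{\ \delta\ }\Delta(H_1)(U)\xrightarrow{\ \delta\ }\Delta(H_0)(U)\xrightarrow{\ \varepsilon\ }R\to0
\]
is exact, where $\varepsilon$ adds the coordinates in \eqref{eq:induced}.
\end{lemma}

\begin{proof}
For $1\le c\le|U|$, put $\Omega_i^c=\bigoplus_{A\subseteq U,\,|A|=c+i}\Lambda^iR^A$, and let $Y_i^c\subseteq\Omega_i^c$ be the kernel of $\partial$. Thus $Y_i^{n+1}=\Delta(H_i)(U)$.

To a basis monomial of $\Lambda^iR^A$, attach the set $C$ of the $c$ points of $A$ that do not occur in it. The map $\delta$ preserves $C$. So $(\Omega^c_\bullet,\delta)$ is the direct sum of the Koszul complexes of the sets $U\setminus C$, and it is exact for $c<|U|$. Exactness of $\partial$ gives short exact sequences
\[
0\to Y_i^c\to\Omega_i^c\xrightarrow{\ \partial\ }Y_{i-1}^{c+1}\to0,
\]
which are compatible with $\delta$ up to sign. It follows that $Y_\bullet^c$ and $Y_\bullet^{c+1}$ have isomorphic homology in each degree when $c<|U|$.

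The complex $Y_\bullet^{|U|}$ is $R$ in degree $0$. Hence the homology of $Y_\bullet^{n+1}$ is $R$ in degree $0$ and vanishes elsewhere. Finally, $\varepsilon\delta(\omega)=\partial\omega=0$ for $\omega\in H_1(A)$. So $\varepsilon$ induces a surjection $R\to R$, which must be an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:higher}]
The module $\I(U,\emptyset)$ is $R\,\up_\emptyset^U$ if $|U|>n$, and is zero otherwise. Lemma \ref{L:exact} therefore gives an exact sequence
\[
\cdots\to\Delta(H_1)\to\Delta(H_0)\to\I(-,\emptyset)\to0
\]
whose maps commute with extensions. We show by induction that they commute with all of $\C_n$.

Let $L_0=\I(-,\emptyset)$, and for $i\ge1$ let $L_i$ be the kernel of the map out of $\Delta(H_{i-1})$. By induction, $L_i$ is a $\C_n$-module. Write $\gamma:\Delta(H_i)\to L_i$ for the map in the sequence, and put $m=n+1+i$. Since $\gamma$ is surjective, $L_i$ vanishes on sets of size less than $m$. So $\C^{<m}$ annihilates $L_i$, and $a\ot\omega\mapsto a\,\gamma(\omega)$, for $\omega\in H_i([m])$, is a well-defined $\C_n$-homomorphism $\Delta(H_i)\to L_i$. It agrees with $\gamma$ when $a$ is an extension, so by \eqref{eq:induced} it equals $\gamma$.

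Now evaluate at each $\alpha\in\Pi(\ell)$ and take the direct sum. By \eqref{eq:cell}, $\Delta(H_i)$ becomes $\Delta_\ell(n+1,1^i)$ if $n+1+i\le\ell$, and becomes zero otherwise. The module $\I(-,\emptyset)$ becomes the kernel of the surjection
\[
\Delta_\ell(\emptyset)=\P_{\ell,0}(n)\to(\M_n^{\ot\ell})^{\S_n}.
\]
This gives the exact sequence. For $\ell=2k$, move the last $k$ vertices to the bottom row. This identifies the surjection with $\Phi_{k,n}$. It also identifies the action of $\P_k(n)\ot\P_k(n)\subseteq\P_{2k}(n)$ with the bimodule action, the second factor acting on the right after reflection.
\end{proof}

\begin{example}
For $k=2$ and $n=2$, the resolution is
\[
0\to\Delta_4(3,1)\to\Delta_4(3)\to\P_2(2)\to\End_{\S_2}(\M_2^{\ot2})\to0,
\]
and the ranks of its terms are $3$, $10$, $15$, and $8$.
\end{example}

\subsection{Summary of the results}

Over any commutative ring, one relation added to $\P_k(n)$ presents $\End_{\S_n}(\M_n^{\ot k})$, and Theorem \ref{T:third} lists the relations which that relation satisfies. Counting the relations themselves as the first syzygies, the $i$th syzygies of the tensor invariants first appear in tensor degree $n+i$. There they form the Specht module $S^{(n+1,1^{i-1})}$, and they generate the $i$th syzygies in all higher degrees. The multiplicative behavior of $\K$ does depend on the ring, and Theorem \ref{T:second} says exactly when $\K$ is idempotent and, over a field of characteristic $p$, when it is nilpotent. We have not determined the index of nilpotency in general.

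\end{document}
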